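\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Vsm}{V_{\mathrm{sm}}}
\newcommand{\Vsing}{V_{\mathrm{sing}}}

\title{Normal cones and generally neighborly embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $\RR^p$ is generally $k$-neighborly if its generic finite subsets are vertex sets of $k$-neighborly polytopes. Leroux and Rademacher proved that a $d$-dimensional real algebraic variety with this property requires $p\ge 2k+d-1$. We give a short proof of their theorem, and of its version for weakly $k$-neighborly varieties. Counting the signs in one linear relation shows that every normal cone has dimension at least $2k-1$, while the normal cone at a smooth point has dimension at most $p-d$. Additionally, we combine the same count with two classical theorems to prove their conjecture that the bound holds for all topological embeddings of $\RR^d$.
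\end{abstract}

\section{Introduction}

Given $n$ points in the plane, how many curves from a prescribed family are determined by some of the points and have a prescribed number of the others on one side? For lines this is the $k$-set problem, and the answer depends on the configuration. For circles, Lee \cite{Lee} and Ardila \cite{Ardila} found that all generic configurations give the same answer. Leroux and Rademacher \cite{LR} showed that this is also true for conics. The reason is that the map $(x,y)\mapsto(x,y,x^2,xy,y^2)$ sends generic point sets to neighborly ones, for which an exact formula is known.

To find out how far this method can go, they asked for the least $p$ such that $\RR^p$ contains a $d$-dimensional variety, or manifold, whose generic finite subsets are $k$-neighborly. The question is a relative of Perles' problem on neighborly embeddings, studied by Vassiliev \cite{Vassiliev} and by Kalai and Wigderson \cite{KW}. The central theorem of \cite{LR} is that the answer for varieties is $2k+d-1$. For manifolds the same answer is conjectured there.

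The proof of the lower bound in \cite{LR}, which is the only one we know of, cuts the variety by $d-1$ successive hyperplanes and applies Radon's theorem to the resulting curve. Most of the effort goes into choosing the hyperplanes. Each section has to be irreducible and non-degenerate, contain a smooth real point, and lie in a flat meeting the interior of the convex hull. Arranging this takes a Bertini theorem, transversality, and a comparison of real, complex and projective varieties.

\subsection*{Our contributions:}
\begin{itemize}
\item \textbf{A short proof for varieties.} We prove both forms of the lower bound, \cite[Theorems 4.15 and 4.25]{LR}, under their original hypotheses (Theorems~\ref{thm:general} and~\ref{thm:weak}). The proof takes no sections, has no induction and stays over the reals. It bounds the dimension of a single normal cone from both sides:
\[
2k-1\ \le\ \dim N(x)\ \le\ p-d .
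\]
The first inequality is linear algebra (Lemma~\ref{lem:cone}). The second says that a derivative vanishes at a maximum.

\item \textbf{The conjecture for manifolds.} The first inequality needs no smoothness, and classical results give the second at some point of any topological manifold. This proves \cite[Conjecture 4.5]{LR} (Theorem~\ref{thm:manifold}). In particular, $\RR^d$ has no generally neighborly embedding when $d\ge3$.
\end{itemize}

Several ingredients come from earlier work. The sign count is Radon's argument, familiar from the theory of neighborly polytopes \cite[Chapter 7]{Grunbaum} and used for curves in \cite[Lemma 4.26]{LR}. The passage from general to weak neighborliness by compactness is an idea of \cite{LR}, which we prove again in a few lines. Vassiliev \cite{Vassiliev} exploits the fact that supporting hyperplanes contain tangent spaces, and Saunderson and Chandrasekaran \cite{SC} study neighborliness through spans of normal cones. Projection from a tangent space, which is implicit in our proof, is a standard device in the theory of secant varieties \cite{Zak}. What we add is the observation that Radon's argument can be run directly in the span of one normal cone, so that no reduction to curves is needed.

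\paragraph{Outline of the paper.} Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:varieties} contains the whole proof for varieties. Section~\ref{sec:manifolds} extends the bound to manifolds, and Section~\ref{sec:conclusion} raises two questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$, $d$ and $p$ are positive integers. Subsets of $\RR^p$ carry the Euclidean subspace topology, and a \emph{$d$-manifold} is a nonempty subset locally homeomorphic to $\RR^d$. The notions of neighborliness below are those of \cite{LR}.

\subsection{Neighborly sets and normal cones}

A finite set is \emph{$k$-neighborly} if it is the vertex set of a polytope in which any $k$ or fewer vertices are the vertices of a face.

\begin{definition}
A set $M\subseteq\RR^p$ is \emph{generally $k$-neighborly} if, for each $n$, the $k$-neighborly $n$-tuples include an open dense subset of $M^n$. It is \emph{weakly $k$-neighborly} if any $k$ of its points lie on the boundary of a closed halfspace containing $M$.
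\end{definition}

General neighborliness is unaffected when $\RR^p$ is replaced by the affine hull $\aff M$, and it is inherited by open subsets of $M$.

\begin{definition}
The \emph{normal cone} of $M$ at $x\in M$ is the convex cone
\[
N(x)=\{a\in\RR^p : a\cdot y\le a\cdot x\text{ for all }y\in M\}.
\]
Its dimension is that of its linear span.
\end{definition}

We identify a vector $a$ with the linear function $y\mapsto a\cdot y$. Then $N(x)$ consists of the linear functions whose maximum over $M$ is attained at $x$.

\subsection{Real algebraic varieties}

A \emph{variety} is the common zero set in $\RR^p$ of some real polynomials. It is \emph{non-degenerate} if no hyperplane contains it, and \emph{irreducible} if it is not a finite union of proper subvarieties. Let $V$ be an irreducible variety of dimension $d$ with a smooth real point, and write $\Vsm$ and $\Vsing$ for its sets of smooth and singular points. We need only two basic facts \cite[Propositions 3.3.11 and 3.3.14]{BCR}:
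\begin{itemize}
\item near each point of $\Vsm$, the set $V$ is a smooth $d$-dimensional submanifold of $\RR^p$;
\item $\Vsing$ is a proper subvariety of $V$.
\end{itemize}
Such a $V$ is called a \emph{generally $k$-neighborly variety} if the set $\Vsm$ is generally $k$-neighborly.

\section{On $k$-neighborly algebraic varieties}\label{sec:varieties}

These are the two theorems of Leroux and Rademacher that we prove.

\begin{theorem}[\cite{LR}]\label{thm:general}
Every generally $k$-neighborly variety $V\subseteq\RR^p$ of dimension $d$ satisfies $p\ge 2k+d-1$.
\end{theorem}

\begin{theorem}[\cite{LR}]\label{thm:weak}
Let $V\subseteq\RR^p$ be an irreducible, non-degenerate variety of dimension $d$ with a smooth real point, and let $U\subsetneq V$ be a subvariety. If $V\setminus U$ is weakly $k$-neighborly, then $p\ge 2k+d-1$.
\end{theorem}

Both bounds are attained by the following construction from \cite[Theorem 4.4]{LR}.

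\begin{example}\label{ex:sharp}
Embed $\RR\times\RR^{d-1}$ in $\RR^{2k+d-1}$ by $(t,u)\mapsto(t,t^2,\dots,t^{2k},u)$. The image is a smooth, irreducible, non-degenerate variety of dimension $d$. For $1\le j\le k$, the polynomial $\prod_{i=1}^j(t-t_i)^2$ is the restriction of an affine function to this variety. It is nonnegative and vanishes exactly where $t\in\{t_1,\dots,t_j\}$. Hence the variety is weakly $k$-neighborly, and every finite subset with distinct first coordinates is $k$-neighborly.
\end{example}

\subsection{Normal cones of weakly $k$-neighborly sets}

\begin{lemma}\label{lem:cone}
Suppose that $M\subseteq\RR^p$ is weakly $k$-neighborly and is not covered by finitely many hyperplanes. Then $\dim N(x)\ge 2k-1$ for every $x\in M$.
\end{lemma}

\begin{proof}
Translate so that $x=0$. Let $W$ be the space of linear functions spanned by $N(0)$, and let $m=\dim W$. No nonzero $f\in W$ vanishes on all of $M$, so the evaluations at points of $M$ span the dual of $W$. Choose $y_1,\dots,y_m\in M$ whose evaluations form a basis, and let $\ell_1,\dots,\ell_m\in W$ be the dual basis. Thus
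\begin{equation}\label{eq:basis}
f=\sum_{i=1}^m f(y_i)\,\ell_i\qquad\text{for all }f\in W.
\end{equation}
Choose $y_0\in M$ outside the $m$ hyperplanes $\{\ell_i=0\}$. Evaluating \eqref{eq:basis} at $y_0$ gives
\begin{equation}\label{eq:relation}
\sum_{i=0}^m\lambda_i f(y_i)=0\qquad\text{for all }f\in W,
\end{equation}
where the coefficients $\lambda_0=-1$ and $\lambda_i=\ell_i(y_0)$, $1\le i\le m$, are all nonzero.

Suppose that $m+1\le 2k-1$. Then one of the two signs occurs at most $k-1$ times among the $\lambda_i$. The corresponding points $y_i$, together with $0$, lie in a $k$-element subset of the infinite set $M$. By weak neighborliness, some nonzero $f\in N(0)$ vanishes at all of them. In the remaining terms of \eqref{eq:relation} the $\lambda_i$ have a common sign and $f(y_i)\le0$, so these terms vanish too. Now \eqref{eq:basis} gives $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
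Let $M=V\setminus U$. If hyperplanes $H_1,\dots,H_r$ covered $M$, then $V$ would be the union of the proper subvarieties $U,V\cap H_1,\dots,V\cap H_r$, contrary to irreducibility. So Lemma~\ref{lem:cone} applies to $M$.

Irreducibility also gives $V\ne U\cup\Vsing$, so $M$ contains a smooth point $x$ of $V$. Since $U$ is closed, $M$ is a smooth $d$-dimensional submanifold near $x$. Every $f\in N(x)$ attains its maximum over $M$ at $x$, and therefore vanishes on the tangent space $T_xM$. Hence $2k-1\le\dim N(x)\le p-d$.
\end{proof}

\subsection{Generally $k$-neighborly varieties}

\begin{lemma}\label{lem:limit}
An infinite, generally $k$-neighborly set $M\subseteq\RR^p$ is weakly $k$-neighborly.
\end{lemma}

\begin{proof}
Extend the given $k$ points $s_1,\dots,s_k$ to a sequence $(s_i)$ of distinct points that is dense in $M$. For each $n>k$, choose a $k$-neighborly tuple of distinct points $s_{n,1},\dots,s_{n,n}$ with $|s_{n,i}-s_i|<1/n$. Its first $k$ points span a proper face, so some unit vector $a_n$ satisfies $a_n\cdot s_{n,i}\le a_n\cdot s_{n,1}$ for $i\le n$, with equality for $i\le k$. A subsequence of $(a_n)$ converges to a unit vector $a$. Then $a\cdot s_i\le a\cdot s_1$ for all $i$, with equality for $i\le k$. By density, the halfspace $\{y:a\cdot y\le a\cdot s_1\}$ contains $M$.
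\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Replacing $\RR^p$ by $\aff V$ does not increase $p$, so we may assume that $V$ is non-degenerate. By Lemma~\ref{lem:limit}, $\Vsm$ is weakly $k$-neighborly. Apply Theorem~\ref{thm:weak} with $U=\Vsing$.
\end{proof}

\section{Generally neighborly manifolds and embeddings}\label{sec:manifolds}

An \emph{embedding} $\varphi:\RR^d\to\RR^p$ is a homeomorphism of $\RR^d$ with its image. It is \emph{generally $k$-neighborly} if, for each $n$, it maps an open dense set of $n$-tuples to $k$-neighborly tuples. Equivalently, the $d$-manifold $\varphi(\RR^d)$ is generally $k$-neighborly. When $k=\lfloor p/2\rfloor$, the embedding is called \emph{generally neighborly}. As in \cite{LR}, let $p_g(k,d)$ be the least $p$ for which a generally $k$-neighborly embedding $\RR^d\to\RR^p$ exists.

\begin{theorem}\label{thm:manifold}
Every generally $k$-neighborly $d$-manifold in $\RR^p$ satisfies $p\ge 2k+d-1$. Consequently, $p_g(k,d)=2k+d-1$.
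\end{theorem}

A topological manifold may have no tangent spaces, so we need another way to find a small normal cone. We use the Hausdorff dimension $\dim_H$ and two classical results. The first is Szpilrajn's theorem that the Hausdorff dimension of a separable metric space is at least its topological dimension \cite{Szpilrajn}, \cite[Chapter VII]{HW}. In particular, every $d$-manifold $M\subseteq\RR^p$ has $\dim_H M\ge d$. The second is a form of the theorem of Anderson and Klee on singular points of convex sets \cite{AK}; see also \cite[Section 2.2]{Schneider}. We include the standard proof.

\begin{lemma}[Anderson--Klee]\label{lem:AK}
Let $M\subseteq\RR^p$ be nonempty and let $m\geq1$ be an integer. If $\dim N(x)\ge m$ for every $x\in M$, then $\dim_H M\le p-m$.
\end{lemma}

\begin{proof}
Let $K$ be the closed convex hull of $M$, and let $\pi:\RR^p\to K$ be the nearest point map, which is $1$-Lipschitz. Fix $x\in M$. For $a\in N(x)$ we have $a\cdot(y-x)\le0$ for all $y\in K$, and so $\pi(x+a)=x$.

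The convex set $x+N(x)$ has dimension at least $m$. Its projection to some $m$ of the coordinates therefore has nonempty interior and contains a rational point. Thus $x\in\pi(A)$, where $A$ is one of the countably many $(p-m)$-flats obtained by assigning rational values to $m$ coordinates. Hence $M$ is covered by countably many Lipschitz images of $\RR^{p-m}$, each of Hausdorff dimension at most $p-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Among the nonempty open subsets of the manifold, choose one, $M$, whose affine hull has the least dimension. It is again a generally $k$-neighborly $d$-manifold, and we may replace $\RR^p$ by $\aff M$. By minimality, no hyperplane now contains a nonempty open subset of $M$. So each hyperplane meets $M$ in a closed nowhere dense subset of $M$, and finitely many hyperplanes cannot cover $M$.

By Lemma~\ref{lem:limit}, $M$ is weakly $k$-neighborly. By Lemma~\ref{lem:cone}, all its normal cones have dimension at least $2k-1$. Szpilrajn's theorem and Lemma~\ref{lem:AK} give
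\[
d\le\dim_H M\le p-(2k-1).
\]
The matching upper bound on $p_g(k,d)$ is Example~\ref{ex:sharp}.
\end{proof}

\begin{corollary}\label{cor:none}
For $d\ge2$, a generally neighborly embedding $\RR^d\to\RR^p$ exists if and only if $d=2$ and $p\ge3$ is odd.
\end{corollary}

\begin{proof}
Any embedding has $p\ge d\ge2$, so Theorem~\ref{thm:manifold} applies with $k=\lfloor p/2\rfloor\ge1$. It gives $d-1\le p-2\lfloor p/2\rfloor$, which forces $d=2$ and $p$ odd. Conversely, use Example~\ref{ex:sharp} with $d=2$ and $k=(p-1)/2$.
\end{proof}

The covering hypothesis in Lemma~\ref{lem:cone} cannot be weakened to the condition that $M$ lies in no single hyperplane.

\begin{example}
Let $M$ be the union of the $k+1$ open positive coordinate half-axes of $\RR^{k+1}$. This $1$-manifold lies in no hyperplane. Any $k$ of its points lie in a coordinate hyperplane, which supports $M$, so $M$ is weakly $k$-neighborly. Yet its normal cones have dimension $k$, which is less than $2k-1$ for $k\ge2$.
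\end{example}

\section{Conclusion and open questions}\label{sec:conclusion}

The least ambient dimension is $2k+d-1$ for varieties and manifolds alike. One may ask which varieties attain it. Besides Example~\ref{ex:sharp}, there is the Veronese surface in $\RR^5$ when $k=d=2$. Is there a short list of all the extremal varieties?

Corollary~\ref{cor:none} shows that exact counts for embeddings of $\RR^d$, $d\ge3$, cannot come from general neighborliness. It does not exclude exact counts that hold for some other reason. If the numbers of $j$-facets of $\varphi(S)$, for generic finite $S\subset\RR^d$, depend only on $j$ and $|S|$, must the embedding $\varphi$ be generally neighborly?

\end{document}
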